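\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\Hs}{\mathcal H}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[On the quaternionic Calabi-Yau theorem]{On the quaternionic Calabi-Yau theorem for right-type nilmanifolds and HKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right-type groups arise from the boundary complex of the $k$-Cauchy-Fueter complex. They carry a quaternionic Monge-Amp\`ere operator, which is fully nonlinear and only subelliptic. We prove the Calabi-Yau theorem for this operator. On a compact quotient of a right-type group of any step satisfying H\"ormander's condition, every smooth positive density of the correct mass is the Monge-Amp\`ere density of a smooth potential, unique up to a constant. The main tool is a weak Harnack inequality for the linearized operator which needs no bound on its ellipticity. We also prove the Alesker-Verbitsky conjecture for every compact HKT manifold whose Obata holonomy has only eigenvalues of modulus one. Besides hyperk\"ahler manifolds, this class contains all HKT nilmanifolds and Swann's simply connected torus bundles over K3 surfaces.
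\end{abstract}

\maketitle

\section{Introduction}

By Yau's theorem \cite{Y}, every smooth volume form of the correct mass on a compact K\"ahler manifold comes from a smooth K\"ahler potential. The quaternionic Monge-Amp\`ere operator, defined by Alesker \cite{A03} on $\mathbb H^n$, has been extended in two directions, and in both the analogue of Yau's theorem is the basic existence question. On HKT manifolds it is the conjecture of Alesker and Verbitsky \cite{AV}. The other direction is due to Wang \cite{W21,W}. He found that on certain quadratic hypersurfaces of $\mathbb H^{n+1}$, the right-type groups, the boundary complex of the $k$-Cauchy-Fueter complex produces a tangential Monge-Amp\`ere operator. He proved the Chern-Levine-Nirenberg estimate, defined the Monge-Amp\`ere measure, and proposed the study of the corresponding equation.

In this paper we solve the tangential equation on compact quotients, with arbitrary smooth data. We also prove the Alesker-Verbitsky conjecture for a large class of HKT manifolds, which need not be hyperk\"ahler.

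\subsection{Right-type groups and the quaternionic Monge-Amp\`ere operator}
Let $\N$ be a simply connected nilpotent Lie group, and $\mathfrak n$ its Lie algebra of left invariant vector fields. Let $\mathfrak h\subset\mathfrak n$ be a subspace of dimension $4n$ which generates $\mathfrak n$ (H\"ormander's condition), with complex structures $I_1,I_2$ and $I_3=I_1I_2=-I_2I_1$. We call $\N$ {\it right-type} if
\begin{equation}\label{eq:right}
[I_\beta X,I_\beta Y]=[X,Y],\qquad X,Y\in\mathfrak h,\quad\beta=1,2,3.
\end{equation}
The stratified right-type groups $\N_{\mathbb S}$ of \cite{W} satisfy \eqref{eq:right}, by \cite[Proposition 6.1]{W}. They include the right quaternionic Heisenberg group, and they have lattices whenever the matrix $\mathbb S$ is rational. The $(4n+1)$-dimensional Heisenberg group of \cite{W21} is another example. We do not restrict the step or the dimension of the center.

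Put $J=I_2$. Let $Z_0,\dots,Z_{2n-1}$ be a basis of the $\mathbf i$-eigenspace of $I_1$ in $\mathfrak h\otimes\mathbb C$, with dual basis $\omega^0,\dots,\omega^{2n-1}$. A {\it $p$-form} is a function with values in the $p$-th exterior power of the span of the $\omega^A$. Summing over repeated indices, Wang's operators are
\begin{equation}\label{eq:d}
\dd_{0'}T=\omega^A\wedge Z_AT,\qquad \dd_{1'}T=\omega^A\wedge (JZ_A)T,\qquad \triangle=\dd_{0'}\dd_{1'}.
\end{equation}
A form is {\it closed} if both $\dd_{0'}$ and $\dd_{1'}$ annihilate it. A real symmetric bilinear form $g$ on $\mathfrak h$ is {\it hyperhermitian} if it is invariant under each $I_\beta$. It defines the $2$-form
\begin{equation}\label{eq:Omega}
\Omega_g=g(Z_A,JZ_B)\,\omega^A\wedge\omega^B,
\end{equation}
and we write $\Omega_g>0$ if $g$ is positive definite. A $2n$-form is integrated by integrating its coefficient against Haar measure. All these notions descend to the compact manifold $M=\Gamma\backslash\N$ for any lattice $\Gamma$. We call $M$ a {\it right-type nilmanifold}.

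\begin{thm}\label{thm:A}
Let $M$ be a right-type nilmanifold and $\Omega>0$ a smooth closed $2$-form on $M$. Let $F\in C^\infty(M,\mathbb R)$ satisfy $\int_Me^F\Omega^n=\int_M\Omega^n$. Then there is $u\in C^\infty(M,\mathbb R)$, unique up to an additive constant, such that
\begin{equation}\label{eq:CY}
(\Omega+\triangle u)^n=e^F\Omega^n,\qquad\Omega+\triangle u>0.
\end{equation}
\end{thm}

Neither $F$ nor $\Omega$ is assumed to be invariant in any direction. This distinguishes the theorem from transverse Calabi-Yau theorems \cite{EK,GV2}, where the data are constant along a foliation and the equation is elliptic in the remaining variables. For $n\geq2$ and $\mathfrak h\neq\mathfrak n$, equation \eqref{eq:CY} is fully nonlinear and degenerate at every point, and we know of no earlier theorem giving smooth solutions for general data. See \cite{Go} for a discussion of a priori estimates for fully nonlinear subelliptic equations. H\"ormander's condition cannot simply be dropped: on $M\times S^1$ there is no solution if $F$ is a nonconstant function on $S^1$.

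Let $Q$ be the Hausdorff dimension of $M$ for the Carnot-Carath\'eodory distance. For the groups $\N_{\mathbb S}$ it is $4n+6$.

\begin{cor}\label{cor:Lp}
Let $M$ and $\Omega$ be as above, and let $0\leq\rho\in L^p(M)$, $p>Q/2$, satisfy $\int_M\rho\,\Omega^n=\int_M\Omega^n$. Then $(\Omega+\triangle u)^n=\rho\,\Omega^n$ has a continuous solution. More precisely, $u$ is a uniform limit of smooth functions $u_j$ with $\Omega+\triangle u_j>0$ and $(\Omega+\triangle u_j)^n\to\rho\,\Omega^n$ in $L^p$.
\end{cor}

\subsection{The Alesker-Verbitsky conjecture}
Let $(M,I_1,I_2,I_3)$ be a compact connected hypercomplex manifold of dimension $4n$. Its {\it Obata connection} $\nabla$ is the unique torsion-free connection preserving each $I_\beta$. A hyperhermitian metric $g$ is {\it HKT} if its $(2,0)$-form $\Omega$ satisfies $\partial\Omega=0$. Alesker and Verbitsky \cite{AV} conjectured that, when the canonical bundle is holomorphically trivial, the equation
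\begin{equation}\label{eq:AV}
(\Omega+\partial\partial_Ju)^n=e^{F+b}\,\Omega^n,\qquad\Omega+\partial\partial_Ju>0,
\end{equation}
has a smooth solution $u$, for a suitable constant $b$, for every smooth real $F$.

The zero order estimate is known \cite{AV,AS,Sr}. Alesker \cite{A13} solved \eqref{eq:AV} on manifolds with a flat hyperk\"ahler metric, and Dinew and Sroka \cite{DS} solved it on all hyperk\"ahler manifolds. Gentili and Vezzoni treated $8$-dimensional nilmanifolds with data invariant under a $3$-torus \cite{GV1}, and basic data for certain foliations \cite{GV2}. Recently Gentili, Trusiani and Vezzoni \cite{GTV} obtained continuous solutions on locally flat HKT manifolds.

A linear group is {\it distal} if all eigenvalues of all its elements have modulus one.

\begin{thm}\label{thm:B}
Let $M$ be a compact connected HKT manifold whose Obata holonomy group is distal. For every $F\in C^\infty(M,\mathbb R)$ there is a unique constant $b$ for which \eqref{eq:AV} has a smooth solution. The solution is unique up to an additive constant.
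\end{thm}

The theorem of Dinew and Sroka is the case of relatively compact holonomy. To describe further examples, call a principal torus bundle $M\to B$ between hypercomplex manifolds {\it hypercomplex} if the action and the projection preserve each $I_\beta$, and the space of fundamental vector fields is invariant under each $I_\beta$.

\begin{cor}\label{cor:nil}
The Alesker-Verbitsky conjecture holds for every HKT metric on

(1) a manifold obtained from a compact hyperk\"ahler manifold, or from a point, by finitely many hypercomplex torus bundles;

(2) a nilmanifold with a left invariant hypercomplex structure.
\end{cor}

The first class contains Swann's simply connected torus bundles over K3 surfaces \cite{Sw}. A distal holonomy group lies in ${\rm SL}(n,\mathbb H)$. We do not settle the conjecture for arbitrary holonomy in ${\rm SL}(n,\mathbb H)$.

\subsection{The second order estimates}
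In the quaternionic case one does not have Yau's inequality for the logarithm of the trace. What remains is that second derivatives of $u$ are subsolutions of the linearized equation, provided they are taken along right invariant fields, or along parallel vectors. These do not exist globally on $M$, but they grow slowly. We measure them in a norm adapted to a flag, as in the construction of almost flat metrics. The error then becomes small compared with the reciprocal of the oscillation of $u$. This is enough for Theorem \ref{thm:B}.

Theorem \ref{thm:A} has a further difficulty. Second derivatives in non-horizontal directions enter the estimate, and the equation does not control them pointwise. We bound them from above by means of a weak Harnack inequality for the linearized operator (Proposition \ref{prop:Harnack}), which is proved before uniform ellipticity is known. Its barriers solve auxiliary Monge-Amp\`ere equations, an idea that we take from the K\"ahler estimates of Guo, Phong, Sturm and Tong \cite{GPT,GPS}. Those authors can appeal to Yau's theorem, whereas we first have to solve an equation with a zero order term. Right invariant derivatives were used for one-sided bounds on Carnot groups in \cite{LMZ,Go}.

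The plan of the paper is the following. Section 2 contains the notation and the zero order estimate. In Section 3 we bound second derivatives for the equation with a zero order term, and in Section 4 we solve that equation. Section 5 contains the weak Harnack inequality and the proofs of Theorem \ref{thm:A} and Corollary \ref{cor:Lp}. Theorem \ref{thm:B} and Corollary \ref{cor:nil} are proved in Section 6.

\section{Preliminaries}

\subsection{Notations}
Put $I_0={\rm id}$. For a real bilinear form $S$ on a quaternionic vector space, let $\Pi S$ be the hyperhermitian form defined by
\[
\Pi S(X,X)=\frac14\sum_{\beta=0}^3S(I_\beta X,I_\beta X).
\]
A hyperhermitian form is determined by its values on the pairs $(Z_A,JZ_B)$, and these are skew in $A,B$. Since $I_1Z_A=\mathbf iZ_A$ and $I_1JZ_B=-\mathbf iJZ_B$, we have for symmetric $S$
\begin{equation}\label{eq:Pi}
\Pi S(Z_A,JZ_B)=\tfrac12\big(S(Z_A,JZ_B)-S(Z_B,JZ_A)\big).
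\end{equation}
For a hyperhermitian form $G>0$, with inverse matrix $(G^{ab})$ in a real basis, put
\[
\tr_GS=\tfrac14G^{ab}S_{ab}=\tr_G\Pi S,\qquad\langle dv,dw\rangle_G=\tr_G(dv\otimes dw).
\]
Two hyperhermitian forms, one of them positive, can be diagonalized simultaneously by a splitting into quaternionic lines. Hence for hyperhermitian $G,G'>0$ and $S$,
\begin{equation}\label{eq:alg}
\begin{gathered}
\Omega_{G'}^n=\det(G^{-1}G')^{1/4}\,\Omega_G^n,\qquad \tr_GG'\geq n\big(\Omega_{G'}^n/\Omega_G^n\big)^{1/n},\\
n\,\Omega_S\wedge\Omega_G^{n-1}=(\tr_GS)\,\Omega_G^n .
\end{gathered}
\end{equation}
For the same reason, $\Omega_S\wedge\Omega_G^j\wedge\Omega_{G'}^{n-1-j}$ is a nonnegative multiple of $\Omega_G^n$ if $S\geq0$.

\subsection{The two settings}
The results of this section hold in both of the following settings.

(A) $M=\Gamma\backslash\N$ is a right-type nilmanifold. Functions on $M$ are regarded as $\Gamma$-invariant functions on $\N$. Fix a constant hyperhermitian form $g_0>0$ on $\mathfrak h$, with orthonormal basis $X_1,\dots,X_{4n}$. Put $\nabla_Hu=(X_au)$, $\nabla^2u(X,Y)=XYu$ for $X,Y\in\mathfrak h$, and $\Theta=\Omega_{g_0}^n$. Let $dV$ be Haar measure, which is bi-invariant. By \eqref{eq:right},
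\begin{equation}\label{eq:brackets}
[Z_A,Z_B]=0=[JZ_A,JZ_B],\qquad[Z_A,JZ_B]=[Z_B,JZ_A].
\end{equation}

(B) $M$ is as in Theorem \ref{thm:B}. We use \eqref{eq:d} and \eqref{eq:Omega} with a local frame $Z_A$ of $T^{1,0}M$ and with Obata derivatives. As $\nabla$ is torsion-free, $\dd_{0'}=\partial$ and $\dd_{1'}=\pm\partial_J$ on $(p,0)$-forms. So $g$ is HKT exactly when $\Omega_g$ is closed, and $\partial\partial_J$ may be replaced by $\triangle$ in \eqref{eq:AV}, after multiplying $u$ by a constant. The group ${\rm GL}(n,\mathbb H)$ acts on $(2n,0)$-forms by positive scalars, so a distal subgroup acts trivially. Hence there are a parallel $(2n,0)$-form $\Theta$, which is a positive multiple of $\Omega_g^n$, and a parallel volume form $dV$. Here $\nabla_H$ is the full gradient and $Q=4n$.

In both settings we normalize $dV$ so that $M$ has volume one, write $|E|$ for the volume of a set, and put $\int\varphi\,\Theta=\int\varphi\,dV$. The operators $\dd_{A'}$ satisfy the Leibniz rule, and
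\[
\dd_{0'}^2=\dd_{1'}^2=0,\qquad\dd_{0'}\dd_{1'}=-\dd_{1'}\dd_{0'},
\]
by \eqref{eq:brackets} in (A) and by \cite{V} in (B). Define the quaternionic Hessian and the determinant by
\[
\Hs u=\Pi\nabla^2u,\qquad\Omega_G^n=(\Det G)\,\Theta .
\]
By \eqref{eq:Pi}, together with \eqref{eq:brackets} in (A),
\begin{equation}\label{eq:Hess}
\triangle u=\Omega_{\Hs u},\qquad\dd_{0'}u\wedge\dd_{1'}u=\Omega_{\Pi(du\otimes du)}.
\end{equation}
A $(2n-1)$-form can be written as $T=\iota_W\Theta$. Then $\dd_{0'}T=(\operatorname{div}W)\Theta$ and $\dd_{1'}T=(\operatorname{div}JW)\Theta$. This gives Stokes' formula $\int\dd_{A'}T=0$ for compactly supported $T$.

\begin{lem}\label{lem:div}
Let $G>0$ be smooth with $\Omega_G$ closed. Put $L=\tr_G\Hs$ and $d\mu=\Det G\,dV$. If $v,w$ are smooth and one of them has compact support, then
\[
\int v\,Lw\,d\mu=-\int\langle dv,dw\rangle_G\,d\mu .
\]
This holds on $M$, and also on any right-type group.
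\end{lem}

\begin{proof}
The left side is $n\int v\,\triangle w\wedge\Omega_G^{n-1}$. Integrate by parts, once using $\triangle=\dd_{0'}\dd_{1'}$ and once using $\triangle=-\dd_{1'}\dd_{0'}$. The average of the two results is
\[
-\frac n2\int(\dd_{0'}v\wedge\dd_{1'}w+\dd_{0'}w\wedge\dd_{1'}v)\wedge\Omega_G^{n-1}.
\]
Now polarize \eqref{eq:Hess} and use \eqref{eq:alg}.
\end{proof}

\subsection{The zero order estimate}
From now on $\Omega=\Omega_g$ is fixed. If $G=g+\Hs u$, then $\Omega_G$ is closed, and Stokes' formula gives
\begin{equation}\label{eq:mass}
\int_M\Det G\,dV=\int_M\Det g\,dV .
\end{equation}
We use the Sobolev inequality $\|v\|_{2\kappa}\leq C(\|\nabla_Hv\|_2+\|v\|_2)$ on $M$, where $\kappa=Q/(Q-2)$ \cite{CDG}. The Sobolev space on the right embeds compactly in $L^2$ \cite{H}, so the Poincar\'e inequality also holds. The next proof is Yau's iteration, which was carried over to (B) in \cite{AV}.

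\begin{prop}\label{prop:C0}
Let $p>Q/2$. If $u$ is smooth and $G=g+\Hs u>0$, then $\osc u+\|\nabla_Hu\|_2\leq C$, where $C$ depends only on $M,g,p$ and an upper bound for $\|\Det G\|_p$.
\end{prop}

\begin{proof}
Assume $\int u\,dV=0$. For $s\geq2$,
\begin{align*}
\int u|u|^{s-2}(\Omega_g^n-\Omega_G^n)&=(s-1)\sum_{j=0}^{n-1}\int|u|^{s-2}\,\dd_{0'}u\wedge\dd_{1'}u\wedge\Omega_G^j\wedge\Omega_g^{n-1-j}\\
&\geq\frac cs\,\big\|\nabla_H|u|^{s/2}\big\|_2^2 ,
\end{align*}
where we kept only the term $j=0$. The left side is at most $C\|u\|_{p'(s-1)}^{s-1}$, and the conjugate exponent satisfies $p'<\kappa\leq2$. Taking $s=2$ and using the Poincar\'e inequality, we bound $\|\nabla_Hu\|_2$ and $\|u\|_{2\kappa}$. With $m_q=\max(1,\|u\|_q)$, the Sobolev inequality gives $m_{\kappa s}\leq(Cs)^{1/s}m_{p's}$. Iterating with $s=2(\kappa/p')^k$, $k=0,1,\dots$, bounds $\|u\|_\infty$.
\end{proof}

We approximate \eqref{eq:CY} and \eqref{eq:AV} by
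\begin{equation}\label{eq:eps}
\log\Det G=\eps u+f,\qquad G=g+\Hs u>0,\qquad0<\eps\leq1 .
\end{equation}
Unless stated otherwise, constants depend only on $M$, $g$ and a bounded subset of $C^\infty(M)$ containing $f$. In particular they do not depend on $\eps$.

Let $u$ be a smooth solution. We have $G\leq g$ at a maximum of $u$ and $G\geq g$ at a minimum. So $|\eps u|\leq\|f-\log\Det g\|_\infty$, and by Proposition \ref{prop:C0},
\begin{equation}\label{eq:C0}
\|\eps u\|_\infty+\|\log\Det G\|_\infty+\osc u\leq C_0 .
\end{equation}
With $L$ and $\mu$ as in Lemma \ref{lem:div}, put $\tau=\tr_Gg$. Then
\begin{equation}\label{eq:tau}
Lu=n-\tau,\qquad\tau\geq c>0,\qquad\int_M\tau\,d\mu=n\mu(M)\leq C .
\end{equation}

\section{The second order estimate for $\eps>0$}

In Sections 3--5 we work in setting (A). In this section $u$ is a smooth solution of \eqref{eq:eps}.

\subsection{A barrier}
There is a smooth proper function $\Phi\geq0$ on $\N$ with $\Hs\Phi\leq g$. Indeed, let $d$ be a left invariant Riemannian distance, let $0\leq\varphi\in C_0^\infty(\N)$ be nonzero, and put $\Phi(x)=c\int d(e,xz)\varphi(z)\,dV(z)$. A left invariant derivative of $\Phi$ of positive order is obtained by replacing $\varphi$ with a test function of mean zero. It is therefore bounded, because $|d(e,xz)-d(e,x)|\leq d(e,z)$. It remains to take $c$ small.

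Fix a compact set $K\subset\N$ with nonempty interior which projects onto $M$. Put
\[
R_0=2+2C_0+\max_K\Phi,\qquad K_1=\{\Phi\leq R_0+1\},\qquad\psi=R_0-\Phi-2(u-\min u).
\]
Then $K\subset K_1$, and by \eqref{eq:tau},
\begin{equation}\label{eq:psi}
L\psi\geq\tau-2n,\quad\psi\leq R_0,\quad\psi\geq2\ \text{on }K,\quad\psi\leq-1\ \text{outside }\operatorname{int}K_1 .
\end{equation}

There is a compact set $K_1^*\supset K_1$ such that
\begin{equation}\label{eq:Poincare}
\int_{K_1}\int_{K_1}|w(x)-w(y)|\,dV(x)\,dV(y)\leq C\int_{K_1^*}|\nabla_Hw|\,dV
\end{equation}
for $w$ smooth near $K_1^*$. To see this, write $y=xz$ and join $e$ to $z\in K_1^{-1}K_1$ by a horizontal curve $\gamma$ of bounded length, using Chow's theorem. Integrate $|\nabla_Hw|$ along $x\gamma$, and then in $x$, using the right invariance of $dV$.

Finally fix test functions $0\leq\zeta_0,\zeta\leq1$ such that $\zeta_0\not\equiv0$ is supported in $K$, and $\zeta=1$ on $K_1^*$. Put
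\[
K_2=\operatorname{supp}\zeta,\qquad b_0=\frac12\int\zeta_0\,dV,\qquad b_1=3\int\zeta\,dV .
\]
The sets $K_1,K_2$ and the numbers $R_0,b_0,b_1$ do not depend on $u$ or $\eps$.

\subsection{A supersolution made from a large second derivative}
Fix a norm $|\cdot|$ on $\mathfrak n$. The quantity to be bounded is
\[
\mathcal S(u)=\max\{\xi^2u(x):\ x\in M,\ \xi\in\mathfrak n,\ |\xi|\leq1\}.
\]
Note that $\xi$ ranges over all directions, not only the horizontal ones.

\begin{lem}\label{lem:v}
For each $\eta\in(0,1)$ there is a constant $C_\eta$ with the following property. If $\mathcal S(u)>C_\eta$, then there is $v\in C^\infty(\N)$ such that
\begin{gather}
v\geq0\quad\text{and}\quad Lv\leq\eps(v-1)+\eta\tau\quad\text{on }K_2,\qquad\min_Kv\leq\eta,\label{eq:v1}\\
\int_Kv\,dV\geq b_0,\qquad\int_{K_1}v\,dV\leq b_1 .\label{eq:v2}
\end{gather}
\end{lem}

\begin{proof}
Write $\mathfrak n=V_1\oplus\dots\oplus V_s$, where $V_i\oplus\dots\oplus V_s$ is the $i$-th term of the lower central series. Then $\Ad_z-1$ maps $V_i$ into $\bigoplus_{j>i}V_j$. For the norm $\|\xi\|^2=\sum t^{2i}|\xi_i|^2$ we thus have $\|\Ad_z-1\|=O(t)$ as $t\to0$, locally uniformly in $z$. Fix $t=t(\eta)$ so that
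\[
\|\Ad_{y^{-1}x}\|^2\leq1+\eta,\qquad x\in K,\quad y\in K_2 .
\]
Let $m$ be the maximum of $\xi^2u(x)$ for $x\in\N$ and $\|\xi\|\leq1$. It is attained at some $(x_0,\xi_0)$ with $x_0\in K$, and it is comparable to $\mathcal S(u)$ with constants depending on $\eta$.

Let $Y$ be the right invariant vector field equal to $\xi_0$ at $x_0$. Its integral curve through $y$ is $r\mapsto y\exp(r\xi_y)$, where $\xi_y=\Ad_{y^{-1}x_0}\xi_0$. Hence
\[
Y^2u(x_0)=m,\qquad Y^2u(y)=(\xi_y^2u)(y)\leq(1+\eta)m\quad\text{for }y\in K_2 .
\]
The field $Y$ commutes with $\Hs$. Apply it twice to \eqref{eq:eps}. By the concavity of $\log\Det$ and \eqref{eq:tau},
\[
L(Y^2u)\geq\eps Y^2u+Y^2f-\tr_G(Y^2g)\geq\eps Y^2u-C_\eta'\tau\quad\text{on }K_2 .
\]
So $v=1+\eta-Y^2u/m$ satisfies \eqref{eq:v1} if $m\geq C_\eta'/\eta$. Moreover,
\[
\Big|\int\zeta\,Y^2u\,dV\Big|=\Big|\int(u-\min u)\,Y^2\zeta\,dV\Big|\leq C_\eta'',
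\]
and likewise for $\zeta_0$. If $m$ is large in terms of $\eta$, we get $\int\zeta_0v\,dV\geq b_0$ and $\int\zeta v\,dV\leq b_1$. These imply \eqref{eq:v2}.
\end{proof}

\begin{prop}\label{prop:C2eps}
We have $\mathcal S(u)\leq C(\eps)$.
\end{prop}

\begin{proof}
Take $\eta<\eps/(R_0+2n)$, and suppose that $v$ satisfies \eqref{eq:v1}. By \eqref{eq:psi}, $v-\eta\psi$ is negative somewhere in $K$ and positive on $\partial K_1$. So it has a negative minimum at an interior point of $K_1$. There $v<\eta R_0$, and
\[
0\leq L(v-\eta\psi)\leq\eps(\eta R_0-1)+2n\eta<0 .
\]
This is impossible. Hence $\mathcal S(u)\leq C_\eta$ by Lemma \ref{lem:v}.
\end{proof}

\section{Higher order estimates and existence for $\eps>0$}

\subsection{Two lemmas}
The first lemma is a Liouville theorem. For its counterpart for the complex Monge-Amp\`ere equation, with a similar proof, see \cite{LLZ}.

\begin{lem}\label{lem:Liouville}
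Let $G$ be a $C^2$ map from $\mathbb R^{4n}$ to positive symmetric matrices, with $G$ and $G^{-1}$ bounded. If $\det G$ is constant and the matrix $G^{ab}\partial_a\partial_bG$ is nonnegative, then $G$ is constant.
\end{lem}

\begin{proof}
For a vector $\xi$ put $w_\xi=\sup G(\xi,\xi)-G(\xi,\xi)$. This is a nonnegative supersolution of $G^{ab}\partial_a\partial_b$ with infimum zero. By the Euclidean weak Harnack inequality \cite[Theorem 9.22]{GT}, the mean of a fixed positive power of $w_\xi$ over $B(0,r)$ tends to zero as $r\to\infty$. So any finitely many $w_\xi$ are simultaneously small at some point. By a diagonal argument there are points $y_k$ such that $G(y_k)\to G_\infty$ and $w_\xi(y_k)\to0$ for a dense set of $\xi$. Then $G\leq G_\infty$ everywhere. As the determinants are equal, $G=G_\infty$.
\end{proof}

Fix $\alpha\in(0,1)$. Let $C_X^{k,\alpha}$ be the space of functions whose derivatives $X_{a_1}\cdots X_{a_l}w$, $l\leq k$, are $\alpha$-H\"older for the Carnot-Carath\'eodory distance. By H\"ormander's condition, it embeds in any given $C^l$ if $k$ is large. We use the following Schauder estimate \cite{BB}. Let $D'\Subset D$ be bounded domains, let $(a^{ab})$ be symmetric, uniformly positive and in $C_X^{k,\alpha}(D)$, and let $0\leq\eps\leq1$. Then for $w\in C_X^{k+2,\alpha}(D)$,
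\begin{equation}\label{eq:Schauder}
\|w\|_{C_X^{k+2,\alpha}(D')}\leq C\big(\|a^{ab}X_aX_bw-\eps w\|_{C_X^{k,\alpha}(D)}+\|w\|_{L^\infty(D)}\big),
\end{equation}
where $C$ depends on the coefficients only through their norms and ellipticity.

\begin{lem}\label{lem:boot}
Consider a family of smooth solutions of \eqref{eq:eps} on a right-type group, with data $g,f$ bounded in $C^\infty_{\rm loc}$. Suppose that $G^{-1}$ and all first derivatives of $u$ are locally uniformly bounded, and that $G$ is locally uniformly bounded in $C_X^{0,\alpha}$. Then all derivatives of $u$ of positive order are locally uniformly bounded.
\end{lem}

\begin{proof}
For right invariant $Y$ we have $(L-\eps)Yu=Yf-\tr_G(Yg)$. By \eqref{eq:Schauder}, a bound for $G$ in $C_X^{k,\alpha}$ gives a bound for $Yu$ in $C_X^{k+2,\alpha}$. Each $X_a$ is a combination of right invariant fields with smooth coefficients. So $X_au$ is bounded in $C_X^{k+2,\alpha}$, and $G$ is bounded in $C_X^{k+1,\alpha}$. The lemma follows by induction.
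\end{proof}

\subsection{The blow-up argument}

\begin{prop}\label{prop:higher}
Let $u$ be a smooth solution of \eqref{eq:eps} on $M$ with $\mathcal S(u)\leq C_1$. Then $G^{-1}$ and all derivatives of $u$ of positive order are bounded in terms of $C_1$, independently of $\eps$.
\end{prop}

\begin{proof}
For $|\xi|\leq1$, the function $r\mapsto u(x\exp r\xi)$ has oscillation at most $C_0$ and second derivative at most $C_1$. Hence $|\xi u|\leq C_0+C_1$. In particular $[X_a,X_b]u$ is bounded. The symmetric part of the matrix $(X_aX_bu)$ is bounded above, and its trace $4\tr_{g_0}(G-g)$ is bounded below. So all $X_aX_bu$ are bounded. Thus $G$ is bounded, and by \eqref{eq:C0} so is $G^{-1}$. By Lemma \ref{lem:boot} it remains to bound $\nabla_HG$.

Suppose that for a sequence of solutions $u_j$, with data $\eps_j,f_j$,
\[
r_j^{-1}:=\max|\nabla_HG_j|=|\nabla_HG_j(x_j)|\to\infty,\qquad x_j\in K .
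\]
As $\N$ need not have dilations, we pass to a larger group. Let $\hat{\mathfrak n}$ be the free nilpotent Lie algebra on $\mathfrak h$, of the same step as $\mathfrak n$, modulo the ideal generated by the relations \eqref{eq:right}. The relations are homogeneous. So $\hat{\mathfrak n}$ is stratified with first layer $\mathfrak h$, and its group $\hat\N$ is right-type and has dilations $\delta_r$. The identity of $\mathfrak h$ induces a homomorphism $\pi:\hat\N\to\N$. Let $y_1,\dots,y_{4n}$ be the first layer coordinates on $\hat\N$, and put
\[
P_j(y)=x_j\,\pi(\delta_{r_j}y),\qquad U_j=r_j^{-2}\big(u_j\circ P_j-u_j(x_j)-r_jy_aX_au_j(x_j)\big).
\]
Then $U_j$ and $X_aU_j$ vanish at $e$, and $X_aX_bU_j$ is uniformly bounded. For $W$ in the $k$-th layer, $k\geq2$,
\begin{equation}\label{eq:layers}
|WU_j|\leq Cr_j^{k-2}|W| .
\end{equation}
Moreover $G_j\circ P_j=g\circ P_j+\Hs U_j$ has horizontal gradient of norm at most $1$, with equality at $e$, and
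\[
\log\Det(g\circ P_j+\Hs U_j)=\eps_jr_j^2U_j+\hat f_j .
\]
Here $\hat f_j=f_j\circ P_j+\eps_ju_j(x_j)+\eps_jr_jy_aX_au_j(x_j)$. Along a subsequence, $\hat f_j$ and $g\circ P_j$ converge to constants in $C^\infty_{\rm loc}$. By Lemma \ref{lem:boot} we may assume that $U_j\to U$ in $C^\infty_{\rm loc}(\hat\N)$. The limit $G=g_\infty+\Hs U$ has constant determinant, $G$ and $G^{-1}$ are bounded, and $|\nabla_HG(e)|=1$.

For $\xi\in\hat{\mathfrak n}$, let $\tilde\xi$ be the right invariant field equal to $\xi$ at $e$. With $L$ the operator of the limit $G$, differentiation gives
\begin{equation}\label{eq:limit}
L(\tilde\xi U)=0,\qquad L(\tilde\xi^2U)\geq0 .
\end{equation}
By \eqref{eq:layers}, the layers $k\geq3$ annihilate $U$. Hence for $W\in[\hat{\mathfrak n},\hat{\mathfrak n}]$ we have $\tilde WU=WU$, and this function is bounded. By \eqref{eq:limit} and Lemma \ref{lem:div}, it solves the divergence form equation $X_a(G^{ab}X_bw)=0$ on $\hat\N$. Nonnegative solutions of such equations satisfy Harnack's inequality, with a constant depending only on the ellipticity \cite{CDG}, and by dilation it holds at all scales. Therefore $WU$ is constant.

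It follows that $\tilde WG=\Hs(\tilde WU)=0$, so $G$ is a function of $y_1,\dots,y_{4n}$ only. It also follows that $(X+W)^2U=X^2U$ for $X\in\mathfrak h$, since $[W,X]U=0$. As $\Ad_{y^{-1}}X-X\in[\hat{\mathfrak n},\hat{\mathfrak n}]$, we get $\tilde X^2U=X^2U$. Thus
\[
G(X,X)=g_\infty(X,X)+\frac14\sum_{\beta=0}^3\big(\widetilde{I_\beta X}\big)^2U
\]
is a subsolution of $L$ by \eqref{eq:limit}. Lemma \ref{lem:Liouville} shows that $G$ is constant, which contradicts $|\nabla_HG(e)|=1$.
\end{proof}

\subsection{The continuity method}

\begin{prop}\label{prop:exist}
For every $f\in C^\infty(M,\mathbb R)$ and $\eps\in(0,1]$, equation \eqref{eq:eps} has a smooth solution.
\end{prop}

\begin{proof}
Consider the set of $t\in[0,1]$ for which there is a smooth solution with $f$ replaced by $tf+(1-t)\log\Det g$. It contains $0$, and it is closed by Propositions \ref{prop:C2eps} and \ref{prop:higher}. We show that it is open. Fix $k$ so large that $C_X^{k+2,\alpha}\subset C^2$.

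At a smooth solution the linearization is $L-\eps:C_X^{k+2,\alpha}(M)\to C_X^{k,\alpha}(M)$. It is bounded below, by \eqref{eq:Schauder} and the maximum principle. Its image contains $C^\infty(M)$, by Lemma \ref{lem:div}, the Lax-Milgram theorem and hypoellipticity \cite{H}. Every element of $C_X^{k,\alpha}(M)$ is a uniform limit of smooth functions bounded in that space: use a partition of unity and average left translates. So $L-\eps$ is an isomorphism. The implicit function theorem gives solutions $u\in C_X^{k+2,\alpha}(M)$ for nearby $t$.

These solutions are smooth. Indeed, the quotients $(u(\exp(r\xi)\,\cdot)-u)/r$ are locally bounded as $r\to0$. They solve linear equations as in \eqref{eq:Schauder}, whose coefficients and right sides are locally bounded in $C_X^{k,\alpha}$. So all right invariant derivatives of $u$ are locally in $C_X^{k+2,\alpha}$, and $u\in C_X^{k+3,\alpha}(M)$. This step can be repeated.
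\end{proof}

\section{The Calabi-Yau theorem on right-type nilmanifolds}

We now remove the dependence on $\eps$ from Proposition \ref{prop:C2eps}. Let $u$ be a smooth solution of \eqref{eq:eps}, and keep the notation of Section 3.

\subsection{Barriers for small sets}

\begin{lem}\label{lem:barrier}
For every $\Lambda>0$ there is $\sigma(\Lambda)>0$, independent of $u$ and $\eps$, with the following property. For each compact $E\subset K_1$ with $|E|<\sigma(\Lambda)$ there is $\chi\in C^\infty(\N)$ such that
\[
L\chi\geq\Lambda\mathbf 1_E+\frac\tau2-2n,\quad\chi\leq R_0,\quad\chi\geq1\ \text{on }K,\quad\chi\leq-1\ \text{outside }\operatorname{int}K_1 .
\]
\end{lem}

\begin{proof}
Fix $p>Q/2$. Let $\Lambda'\geq1$ and $|E|<(\Lambda')^{-p}$. The image of $E$ in $M$ has volume at most $|E|$. So there is a smooth $\rho\geq1$ on $M$ with $\rho=\Lambda'$ on that image and $\|\rho\|_p\leq2$. By Proposition \ref{prop:exist}, for each $\eps'\in(0,1]$ we can solve
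\[
\Det(g+\Hs\phi)=e^{\eps'\phi}\rho,\qquad g+\Hs\phi>0 .
\]
By \eqref{eq:C0} for this equation, $\osc\phi$ has a bound which depends on $\rho$ but not on $\eps'$. Fix $\eps'$ so small that $\osc(\eps'\phi)\leq1$. Since $1\leq\int\rho\,dV\leq2$, identity \eqref{eq:mass} gives $C^{-1}\leq e^{\eps'\phi}\leq C$, with $C$ depending only on $g$. Proposition \ref{prop:C0} now gives $\osc\phi\leq C_2$, where $C_2\geq2$ is independent of $\Lambda'$ and $E$.

By \eqref{eq:alg} and \eqref{eq:C0},
\[
L\phi=\tr_G(g+\Hs\phi)-\tau\geq c\,\rho^{1/n}-\tau .
\]
Choose $\Lambda'$ with $c(\Lambda')^{1/n}\geq C_2\Lambda$. By \eqref{eq:psi}, the function $\chi=\psi+(\phi-\max\phi)/C_2$ has the required properties.
\end{proof}

\subsection{A weak Harnack inequality}

\begin{prop}\label{prop:Harnack}
For every $\delta>0$ there is $\eta\in(0,1)$, independent of $u$ and $\eps$, with the following property. If $v\in C^\infty(\N)$ satisfies
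\[
v\geq0\quad\text{and}\quad Lv\leq v+\eta\tau\quad\text{on }K_2,\qquad\min_Kv\leq\eta,\qquad\int_{K_1}v\,dV\leq b_1,
\]
then $\int_Kv\,dV\leq\delta$.
\end{prop}

\begin{proof}
By \eqref{eq:C0}, $d\mu$ and $dV$ are comparable. We have $\tr_{g_0}(G-g)=\frac14\sum X_a^2u$, which has integral zero over $M$. Together with \eqref{eq:tau} and periodicity, this gives
\begin{equation}\label{eq:L1}
\int_{K_2}(\tau+\tr_{g_0}G)\,d\mu\leq C .
\end{equation}

{\it Step 1: $v$ is small on a set of definite size.} Let $E=\{x\in K_1:v\leq2R_0\eta\}$ and $\Lambda_0=R_0+2n+1$. We claim that $|E|\geq\sigma(\Lambda_0)$. Otherwise take $\chi$ from Lemma \ref{lem:barrier}. The function $v-2\eta\chi$ is negative somewhere in $K$ and positive on $\partial K_1$. So it has a negative minimum at an interior point of $K_1$, and this point lies in $E$. There
\[
0\leq L(v-2\eta\chi)\leq2R_0\eta-2\eta(\Lambda_0-2n)<0,
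\]
a contradiction.

{\it Step 2: $v$ is small on most of $K$.} Put $w=\log(1+v/\eta)$. On $K_2$ we have $w\geq0$ and
\[
Lw=\frac{Lv}{v+\eta}-|dw|_G^2\leq1+\tau-|dw|_G^2 .
\]
Multiply by $\zeta^2$ and use Lemma \ref{lem:div}. Since $|d\zeta|_G^2\leq C\tau$, \eqref{eq:L1} gives
\[
\int\zeta^2|dw|_G^2\,d\mu\leq2\int\zeta^2(1+\tau)\,d\mu+4\int|d\zeta|_G^2\,d\mu\leq C .
\]
Now $|\nabla_Hw|^2\leq C(\tr_{g_0}G)|dw|_G^2$. So $\int_{K_1^*}|\nabla_Hw|\,dV\leq C$, by the Cauchy-Schwarz inequality and \eqref{eq:L1}. On the set $E$ of Step 1 we have $w\leq\log(1+2R_0)$. Restricting the double integral in \eqref{eq:Poincare} to $K\times E$, we obtain $\int_Kw\,dV\leq C$. Thus the compact set $E'=\{x\in K:v\geq\sqrt\eta\}$ satisfies
\begin{equation}\label{eq:E'}
|E'|\leq C/\log(1+\eta^{-1/2}).
\end{equation}

{\it Step 3: $E'$ carries little of the integral of $v$.} Given $\Lambda$, take $\eta$ so small that \eqref{eq:E'} forces $|E'|<\sigma(\Lambda)$. Let $\chi$ be the barrier for $E'$. Let $\theta$ be a smooth convex function on $\mathbb R$ with $\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[1,\infty)$. Then $\theta(\chi)$ is supported in $K_1$, takes values in $[0,R_0]$, and
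\[
L\theta(\chi)\geq\theta'(\chi)L\chi\geq\Lambda\mathbf 1_{E'}-2n\mathbf 1_{K_1}.
\]
Multiply by $v$ and integrate. As $L$ is symmetric by Lemma \ref{lem:div},
\[
\Lambda\int_{E'}v\,d\mu\leq2n\int_{K_1}v\,d\mu+\int\theta(\chi)\,Lv\,d\mu\leq(2n+R_0)\int_{K_1}(v+\eta\tau)\,d\mu\leq C,
\]
with $C$ independent of $\Lambda$. Hence $\int_Kv\,dV\leq C/\Lambda+\sqrt\eta\,|K|$. Choose first $\Lambda$ large and then $\eta$ small.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:A} and Corollary \ref{cor:Lp}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f=F+\log\Det g$, and let $u_\eps$ be the solution of \eqref{eq:eps} given by Proposition \ref{prop:exist}. Take $\eta$ from Proposition \ref{prop:Harnack} with $\delta=b_0/2$. A function satisfying \eqref{eq:v1} and \eqref{eq:v2} would contradict that proposition. So Lemma \ref{lem:v} gives $\mathcal S(u_\eps)\leq C_\eta$ for all $\eps$.

By Proposition \ref{prop:higher} and \eqref{eq:C0}, along a sequence $\eps\to0$ the functions $u_\eps-\max u_\eps$ converge in $C^\infty(M)$ to some $u$, and $\eps u_\eps$ converges to a constant $b$. The limit satisfies $g+\Hs u>0$ and $\Det(g+\Hs u)=e^{F+b}\Det g$. By \eqref{eq:mass} and the assumption on $F$, we have $b=0$.

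Let $u,u'$ be two solutions, with forms $G,G'$, and put $w=u-u'$. Then
\[
0=\int w\,(\Omega_{G'}^n-\Omega_G^n)=\sum_{j=0}^{n-1}\int\dd_{0'}w\wedge\dd_{1'}w\wedge\Omega_G^j\wedge\Omega_{G'}^{n-1-j}.
\]
All terms are nonnegative, so $\nabla_Hw=0$. By H\"ormander's condition $w$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
Choose smooth $\rho_j>0$ with $\int\rho_j\,dV=\int\Det g\,dV$ and $\rho_j\to\rho\Det g$ in $L^p$. By Theorem \ref{thm:A}, solve $\Det(g+\Hs u_j)=\rho_j$ with $\int u_j\,dV=0$. By Proposition \ref{prop:C0} the $u_j$ are uniformly bounded, and we may assume that they converge in $L^2$. We show that they converge uniformly.

Fix $s\in(0,1)$ and let $E=\{u_i-u_j\geq s\}$. As $i,j\to\infty$ we have $|E|\to0$, and hence $\|\rho_j\mathbf 1_E\|_p\to0$. So for large $i,j$ there is a smooth $\rho'>0$ of the correct mass, with $\rho'>s^{-n}\rho_j$ on $E$ and $\|\rho'\|_p\leq C$, where $C$ is independent of $s$. Solve $\Det(g+\Hs\phi)=\rho'$ with $\int\phi\,dV=0$. Then $|\phi|\leq C$ by Proposition \ref{prop:C0}.

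At a maximum point of $(1-s)u_i+s\phi-u_j$ we have $g+\Hs u_j\geq s(g+\Hs\phi)$, and so $\rho_j\geq s^n\rho'$. This point is therefore not in $E$. It follows that $u_i-u_j\leq Cs$ on $M$ for all large $i,j$.
\end{proof}

\section{HKT manifolds with distal holonomy}

In this section we work in setting (B).

\subsection{A commutation identity}
On tensors, put $\Hs_X=\frac14\sum_{\beta=0}^3\nabla^2_{I_\beta X,I_\beta X}$. On $\mathbb H^n$ the next identity only says that derivatives of a potential commute. On a hyperk\"ahler manifold its trace corresponds to the cancellation of curvature terms used in \cite{DS}. It holds on every hypercomplex manifold.

\begin{lem}\label{lem:commute}
If $G$ is hyperhermitian and $\Omega_G$ is closed, then
\[
(\Hs_XG)(\xi,\xi)=(\Hs_\xi G)(X,X)
\]
for all tangent vectors $X,\xi$.
\end{lem}

\begin{proof}
Let $R$ be the curvature of $\nabla$. Its values commute with each $I_\beta$. For $W\in T^{0,1}M$, separate the types in the Bianchi identity
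\[
R(Z_B,W)Z_C+R(W,Z_C)Z_B+R(Z_C,Z_B)W=0 .
\]
We find that $R(Z_B,W)Z_C$ is symmetric in $B,C$, and that $R(Z_C,Z_B)$ vanishes on $T^{0,1}M$. As it commutes with $J$, it vanishes altogether. So $R$ has type $(1,1)$ for $I_1$, and in the same way for $I_2$. Therefore $R(Z_A,JZ_B)$ is symmetric in $A,B$.

Put $T_{AB,CD}=(\nabla^2_{Z_A,JZ_B}G)(Z_C,JZ_D)$, which is skew in $C,D$. Let $\mathfrak S$ denote the cyclic sum over $B,C,D$. Differentiating $\dd_{1'}\Omega_G=0$ along $Z_A$, and $\dd_{0'}\Omega_G=0$ along $JZ_A$, we get
\[
\mathfrak S\,T_{AB,CD}=0,\qquad\mathfrak S\,(\nabla^2_{JZ_A,Z_B}G)(Z_C,JZ_D)=0 .
\]
By the Ricci identity,
\[
T_{BA,CD}-(\nabla^2_{JZ_A,Z_B}G)(Z_C,JZ_D)=r_{BDC}-r_{BCD},
\]
where $r_{BCD}=G(R(Z_B,JZ_A)Z_C,JZ_D)$. Since $r$ is symmetric in its first two indices, the cyclic sum of the right side is zero. Hence $\mathfrak S\,T_{BA,CD}=0$ as well.

So $S_{AB,CD}=T_{AB,CD}-T_{BA,CD}$ is skew in each pair and satisfies the first Bianchi identity. As for the Riemann tensor, this implies $S_{AB,CD}=S_{CD,AB}$. By \eqref{eq:Pi} and the symmetry of $R(Z_A,JZ_B)$, the numbers $\frac12S_{AB,CD}$ are the components of the tensor obtained from $\nabla^2G$ by applying $\Pi$ to its first two arguments. This tensor is hyperhermitian in each pair, so these components determine it. It is therefore symmetric under exchange of the pairs.
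\end{proof}

Let $u$ be a smooth solution of \eqref{eq:eps}. Since $\Theta$ is parallel,
\[
\nabla^2_{\xi,\xi}\log\Det G=\tr_G\nabla^2_{\xi,\xi}G-\tfrac14\tr\big((G^{-1}\nabla_\xi G)^2\big).
\]
Average this over the vectors $I_\beta\xi$, and sum Lemma \ref{lem:commute} over a $G$-orthonormal basis of vectors $X$. Using $\Hs u=G-g$, we obtain the elliptic system
\begin{equation}\label{eq:system}
\tfrac14G^{ab}\nabla^2_{a,b}G=\eps(G-g)+\Hs f+\mathcal Q,
\end{equation}
where
\[
\mathcal Q(\xi,\xi)=\frac1{16}\sum_{\beta=0}^3\tr\big((G^{-1}\nabla_{I_\beta\xi}G)^2\big)\geq0 .
\]

\subsection{The second order estimate}

\begin{lem}\label{lem:h}
For every $\eta>0$ there is a Riemannian metric $h$ on $M$ with the following property. If $\gamma(s)$ is an Obata geodesic and $\xi(s)$ is parallel along it, then
\[
\frac12\frac{d^2}{ds^2}\,h(\xi,\xi)^2\leq\eta\,g(\gamma',\gamma')\,h(\xi,\xi)^2 .
\]
\end{lem}

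\begin{proof}
By a theorem of Conze and Guivarc'h \cite{CG} (see also \cite{Ab}), a distal linear group preserves a flag of subspaces, together with an inner product on each successive quotient. So $TM$ has a parallel flag of subbundles, with parallel metrics $h_i$ on the quotients. Split it smoothly as $TM=E_1\oplus\dots\oplus E_l$, where each $E_1\oplus\dots\oplus E_i$ is parallel. Then $\nabla=\nabla^0+A$, where $\nabla^0$ preserves each $(E_i,h_i)$, and $A_X$ maps $E_i$ into $\bigoplus_{j<i}E_j$.

Put $h=\sum t^{-2i}h_i$, $0<t<1$. It is parallel for $\nabla^0$. Along $\gamma$, the endomorphisms $A_{\gamma'}$ and $\nabla^0_s(A_{\gamma'})$ both lower the flag. The first is linear in $\gamma'$, and the second is quadratic in $\gamma'$ by the geodesic equation. So their $h$-norms are at most $Ct|\gamma'|_g$ and $Ct|\gamma'|_g^2$. Since $\nabla^0_s\xi=-A_{\gamma'}\xi$, we get
\[
\Big|\frac d{ds}h(\xi,\xi)\Big|\leq Ct|\gamma'|_g\,h(\xi,\xi),\qquad\Big|\frac{d^2}{ds^2}h(\xi,\xi)\Big|\leq Ct|\gamma'|_g^2\,h(\xi,\xi).
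\]
It remains to take $t$ small.
\end{proof}

\begin{prop}\label{prop:C2B}
Every smooth solution of \eqref{eq:eps} satisfies $C^{-1}g\leq G\leq Cg$, with $C$ independent of $\eps$.
\end{prop}

\begin{proof}
Take $h$ from Lemma \ref{lem:h} with $\eta=1/(8C_0)$. Let $\lambda(x)$ be the largest eigenvalue of $G$ with respect to $h$, and $m=\max\lambda$. We may assume $m\geq1$. On $TM$ consider
\[
\Psi(x,\xi)=G(\xi,\xi)-\frac m2\,h(\xi,\xi)^2-2\eta m\,u(x).
\]
Its maximum over $T_xM$ is $\lambda(x)^2/(2m)-2\eta m\,u(x)$, and it is attained where $h(\xi,\xi)=\lambda(x)/m\leq1$.

Let $(x_1,\xi)$ be a global maximum point, and $e_1,\dots,e_{4n}$ a $G$-orthonormal basis at $x_1$. Transport $\xi$ in parallel along the geodesic with initial velocity $e_a$, and differentiate $\Psi$ twice along this curve. Sum over $a$ and divide by $4$. By \eqref{eq:system}, Lemma \ref{lem:h} and \eqref{eq:tau},
\[
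0\geq-C-\eta m\tau+2\eta m(\tau-n)\qquad\text{at }x_1 .
\]
Hence $\tau(x_1)\leq C$, so the eigenvalues of $G(x_1)$ with respect to $g$ are bounded below. Their product is bounded by \eqref{eq:C0}, so $\lambda(x_1)\leq C$. Comparing with a point where $\lambda=m$, we find
\[
\frac m2\leq\frac{\lambda(x_1)^2}{2m}+2\eta m\osc u\leq C+\frac m4 .
\]
Thus $m\leq C$. The lower bound for $G$ follows from \eqref{eq:C0}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:B} and Corollary \ref{cor:nil}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For solutions of \eqref{eq:eps}, both $\tr_g\Hs u$ and $\osc u$ are bounded. So $du$ is bounded, by linear elliptic estimates. We claim that $\nabla G$ is bounded, independently of $\eps$.

Otherwise there are solutions with $r_j^{-1}=\max|\nabla G_j|=|\nabla G_j(x_j)|\to\infty$, where $x_j$ converges. In a chart around the limit point, let $\hat G_j(y)$ be the matrix of $G_j$ at $x_j+r_jy$. These matrices, their inverses and their first derivatives are uniformly bounded, and $|\partial\hat G_j(0)|$ is bounded below. The principal part of \eqref{eq:system} is a scalar operator. So interior $W^{2,p}$ and Schauder estimates bound $\hat G_j$ in $C^{2,\alpha}_{\rm loc}$, and a subsequence converges in $C^2_{\rm loc}(\mathbb R^{4n})$ to a nonconstant $\hat G$. Its determinant is constant, since $\eps u+f$ has bounded gradient. Of the lower order terms in \eqref{eq:system}, only the part of $\mathcal Q$ quadratic in $\partial G$ survives the rescaling. Hence $\hat G^{ab}\partial_a\partial_b\hat G\geq0$. This contradicts Lemma \ref{lem:Liouville}.

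Elliptic estimates for \eqref{eq:system} now bound all derivatives of $G$, and then all derivatives of $u$ of positive order, independently of $\eps$. The operator $L-\eps$ is elliptic and invertible. So the continuity method of Proposition \ref{prop:exist}, in ordinary H\"older spaces, solves \eqref{eq:eps} with $f=F+\log\Det g$. Letting $\eps\to0$ as in the proof of Theorem \ref{thm:A}, we obtain a solution $(u,b)$ of \eqref{eq:AV}. The constant $b$ is determined by \eqref{eq:mass}. The uniqueness of $u$ is proved as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nil}]
(1) The Obata connection is given by the formula \cite{So}
\[
2\nabla_XY=[X,Y]+I_1[I_1X,Y]-I_2[X,I_2Y]+I_3[I_1X,I_2Y].
\]
Let $\pi:M\to B$ be a hypercomplex torus bundle. If $Y$ is a fundamental field, then $Y$ and $I_2Y$ preserve $I_1$, and the formula gives $\nabla Y=0$. Applied to projectable fields, the formula shows that the connection induced on $TM/\ker d\pi=\pi^*TB$ is the pull-back of the Obata connection of $B$. So an eigenvalue of a holonomy transformation of $M$ is either $1$ or an eigenvalue of a holonomy transformation of $B$. A hyperk\"ahler manifold has distal holonomy. The claim follows by induction from Theorem \ref{thm:B}.

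(2) Barberis, Dotti and Verbitsky \cite{BDV} proved that a left invariant hypercomplex structure on a nilmanifold which admits an HKT metric is abelian. This means that \eqref{eq:right} holds with $\mathfrak h=\mathfrak n$. The center of $\mathfrak n$ is then invariant under each $I_\beta$, since $[I_\beta X,Y]=-[X,I_\beta Y]$. The lattice meets the center of the group in a lattice. So dividing by the center exhibits $M$ as a hypercomplex torus bundle over a nilmanifold of smaller dimension, again with an abelian hypercomplex structure. By induction, $M$ is as in (1).
\end{proof}

\end{document}
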